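\documentclass[a4paper]{jpconf}
\usepackage{amsmath}

\begin{document}
\title{Exact marginal amplitude of the 2D spin-$1$ Baxter-Wu model in a crystal field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically how weak dilution moves the two-dimensional (2D) spin-$1$ Baxter-Wu model away from the $4$-state Potts fixed point. In terms of the vacancy fugacity $z$, the marginal scaling field is $g=(2\sqrt2-1)z^2/(8\pi)+O(z^3)$. Since the coefficient is positive, the scaling theory of the Potts point gives a first-order transition for all sufficiently small $z>0$, with a correlation length obeying $\ln\xi\simeq13.75/z^2$. We also obtain the transition line through order $z^2$ and the marginal field of the spin-$3/2$ model. The derivation combines exact lattice identities with the known exponents of the O($n$) and Ashkin-Teller models and involves no fitted parameter.
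\end{abstract}

\section{Introduction}
\label{sec:intro}

In the Baxter-Wu model, Ising spins on a triangular lattice interact through their product around each elementary triangle. The lattice splits into three sublattices A, B and C, and reversing any two of them is a symmetry. The model is exactly solvable~\cite{baxterwu} and is critical at the reduced coupling $K_0=\frac12\ln(1+\sqrt2)$. It has the exponents of the $4$-state Potts model but none of its logarithmic corrections~\cite{alcaraz97,blote17}.

Allowing the values $\sigma_i\in\{-1,0,1\}$ and adding a crystal field $\Delta$ leads to
\begin{equation}\label{eq:Ham}
\mathcal H=-J\sum_{\langle ijk\rangle}\sigma_i\sigma_j\sigma_k+\Delta\sum_i\sigma_i^2 .
\end{equation}
We set $J=k_{\rm B}=1$ and $K=1/T$. The zero spins are annealed vacancies with fugacity $z=e^{\Delta/T}$. Near the Potts fixed point, the nature of the transition is decided by a marginal field $g$~\cite{nienhuis79,cardy80,blote17}. We normalize it so that its flow with the length scale $L$ and the effective dimension of the energy are
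\begin{equation}\label{eq:RG}
\frac{{\rm d}g}{{\rm d}\ln L}=g^2+O(g^3),\qquad
x_\varepsilon=\frac12-\frac34\,g+O(g^2).
\end{equation}
For $g<0$ the transition is continuous. For $g>0$ it is of first order, with $\ln\xi=1/g+O(\ln g)$. The pure model has $g=0$.

The effect of vacancies has been disputed since Kinzel \emph{et al.}~\cite{kinzel81} conjectured that any $z>0$ makes the transition discontinuous. Later transfer-matrix studies favoured a critical line ending at a pentacritical point~\cite{costa04,dias17}. The multicanonical simulations of Fytas \emph{et al.}~\cite{fytas22} at $T=2.1$ gave $\Delta_{\rm c}=-3.436(3)$, $\nu=0.668(6)$ and $\alpha/\nu=1.002(9)$, from which these authors inferred $4$-state Potts universality; see also~\cite{vasilopoulos22}. At larger $\Delta$ the effective exponents were found to drift~\cite{macedo23,mataragkas26}. The closest work to ours is that of Lee \emph{et al.}~\cite{lee26}. They measured a positive, growing marginal field by tensor-network renormalization and concluded that the whole line is of first order. They also showed that single vacancies merely replace $K$ by $K-3z/16$, so that $g=O(z^2)$, and deduced the form $\ln\xi\sim z^{-2}$. Their Letter does not give the coefficient of $z^2$, and its evidence for the sign comes from spectra at $0\le\Delta\le1$, where $z\ge1$. A negative coefficient would leave a continuous segment at weak dilution.

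Here we calculate this coefficient, together with the next term of the transition line:
\begin{align}
g&=\frac{2\sqrt2-1}{8\pi}\,z^2+O(z^3),\label{eq:g}\\
K_{\rm c}&=K_0+\frac{3}{16}\,z-\frac{45\sqrt2-48}{512}\,z^2+O(z^3).\label{eq:Kc}
\end{align}
In section~\ref{sec:methods} we rewrite the model as a pure Baxter-Wu model with a short-range perturbation of order $z^2$, and we express the leading part of that perturbation in loop variables. These steps use no scaling hypothesis. In section~\ref{sec:results} we derive equations~(\ref{eq:g}) and~(\ref{eq:Kc}) within standard scaling theory and compare them with published data. Section~\ref{sec:summary} lists what remains open.

\section{Analytical approach}
\label{sec:methods}

We first eliminate isolated vacancies to all orders in $z$. This extends the first-order observation of reference~\cite{lee26}, using a star transformation in the spirit of Fisher~\cite{fisher59}. Consider a periodic lattice of $N$ sites whose linear size is a multiple of three. Place an Ising spin $s_i=\pm1$ on every site, vacant or not, and let $s_t$ be the product of the three spins of a triangle $t$. Up to the factor $e^{-N\Delta/T}$, the partition function is
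\begin{equation}\label{eq:Z}
\mathcal Z=\sum_{\{s\}}e^{K\sum_ts_t}\sum_Sz^{|S|}V_S,\qquad
V_S=2^{-|S|}\exp\Big(-K\sum_{t\cap S\ne\emptyset}s_t\Big),
\end{equation}
where $S$ is the set of vacant sites. Define $E_i=\sum_{t\ni i}s_t=s_ih_i$. The local field $h_i$ is a sum of six signs whose product is $+1$, so $|h_i|$ equals $2$ or $6$.

For two constants $R$ and $\delta$, put $K'=K+3\delta$ and $u_i=R^{-1}e^{-\delta E_i}$. Every triangle has three corners, so $e^{K\sum s_t}=R^Ne^{K'\sum s_t}\prod_iu_i$. Writing $u_i=1+(u_i-1)$ on the sites outside $S$ and expanding gives
\begin{equation}\label{eq:W}
\mathcal Z=R^N\sum_{\{s\}}e^{K'\sum_ts_t}\sum_XW_X,\qquad
W_X=\sum_{S\subseteq X}z^{|S|}V_S\prod_{i\in S}u_i\prod_{i\in X\setminus S}(u_i-1),
\end{equation}
where $X$ runs over all sets of sites. Non-adjacent sites share no triangle. Hence $W_X$ factorizes over the connected components of $X$, and each factor involves only spins in or next to its component. If $i$ is an isolated site of $X$, the spin $s_i$ enters only through $e^{K'E_i}W_{\{i\}}$. The sum of this expression over $s_i$ vanishes for every configuration of the other spins provided that
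\begin{equation}\label{eq:star}
2\cosh[(K+2\delta)h]+z\cosh(2\delta h)=2R\cosh[(K+3\delta)h],\qquad h=2,\,6 .
\end{equation}
At $z=0$ these two equations are solved by $(R,\delta)=(1,0)$, with a Jacobian proportional to $6\tanh6K-2\tanh2K>0$. They therefore have an analytic solution for small $z$. With this choice, all sets $X$ containing an isolated site drop out of equation~(\ref{eq:W}).

For fixed spins, the remaining sum is a gas of mutually non-adjacent connected sets $\gamma$ with $|\gamma|\ge2$. Since $u_i-1=O(z)$, the weights obey $|W_\gamma|\le(Cz)^{|\gamma|}$, uniformly in the spins, in $N$, and in $K$ near $K_0$. Under such a bound and for small $z$, the logarithm of the sum is given by a convergent cluster expansion~\cite{kotecky86}. Grouping the clusters by their support, we obtain the identity
\begin{equation}\label{eq:eff}
\mathcal Z=R^N\sum_{\{s\}}\exp\Big(K'\sum_ts_t+\sum_{|X|\ge2}\Phi_X\Big),\qquad|\Phi_X|\le(C'z)^{|X|},
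\end{equation}
where $X$ is now connected and $\Phi_{\{i,j\}}=W_{\{i,j\}}+O(z^4)$. The interaction $\Phi$ depends only on the products $s_t$ and has all the symmetries of the lattice.

We need $R$ and $\delta$ only for $K=K_0+O(z)$. Let $K_1=K+2\delta$. Dividing the two equations~(\ref{eq:star}) and using $\cosh6K=\cosh2K\,(1+4\sinh^22K)$, we find
\begin{equation}
\sinh^2(2K_1+2\delta)=\frac{\sinh^22K_1}{1+z/(2\cosh2K_1)}+O(z^3).
\end{equation}
At fixed $K_1$, the linear term of $\delta$ is $-z\sinh2K_1/(8\cosh^22K_1)$, which is stationary at $K_1=K_0$. Through second order we may thus set $\sinh2K_1=1$ and $\cosh2K_1=\sqrt2$. Taking logarithms gives $2\sqrt2\,\delta-2\delta^2=-z/(4\sqrt2)+z^2/32+O(z^3)$. Together with the equation for $h=2$, this yields
\begin{equation}\label{eq:delta}
\delta=-\frac z{16}+\frac{5\sqrt2}{512}\,z^2+O(z^3),\qquad R=1+\frac{5\sqrt2}{16}\,z+O(z^2).
\end{equation}
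Consequently $u_i=1-zD_i+O(z^2)$ with $D_i=(5\sqrt2-E_i)/16$. Up to interactions of order $z^3$, the perturbation in equation~(\ref{eq:eff}) is the nearest-neighbour sum $z^2\sum_{\langle ij\rangle}w_{ij}$, where
\begin{equation}\label{eq:w}
w_{ij}=V_{\{i,j\}}-V_{\{i\}}D_j-D_iV_{\{j\}}+D_iD_j
\end{equation}
is evaluated at $K_0$.

We next translate $w_{ij}$ into the known loop representation of the pure model~\cite{deng10,huang13}. The pairs of type AB are the edges of a honeycomb lattice whose faces carry the C spins. The other two types of pair are related to them by symmetry. Give the two triangles containing an edge $e=\langle ij\rangle$ a common coupling $K_e$, and call their remaining corners $k$ and $l$. Then
\begin{equation}
e^{K_es_is_j(s_k+s_l)}=\delta_{s_k,s_l}\cosh2K_e+\delta_{s_k,-s_l}+\delta_{s_k,s_l}\,s_ks_is_j\sinh2K_e .
\end{equation}
We label the three terms by $\varepsilon_e=0,-1,+1$, and always list them in this order. The edges with $\varepsilon_e=-1$ are the domain walls of the C spins. After summation over the A and B spins, the edges with $\varepsilon_e=+1$ also form closed loops. These cannot touch a domain wall, because the vertices have degree three. Thus $s_k$ is constant along each of them, and it cancels because the loops have even length.

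We are left with disjoint loops of two colours and edge weights $(\cosh2K_e,1,\sinh2K_e)$. At $K_0$ the weights are $(\sqrt2,1,1)$, which is the O(2) loop model with weight $1/\sqrt2$ per occupied edge. We write $m_e=\varepsilon_e^2$ for the occupation of an edge, and $\varepsilon_i$ for the colour of the loop through the vertex $i$, with $\varepsilon_i=0$ if there is none.

Deleting the two triangles of $e$ sets $K_e=0$ and multiplies the weight by $(1/\sqrt2,1,0)$. Inserting the sum of their spin products amounts to applying $\partial/\partial K_e$ and multiplies the weight by $(\sqrt2,0,2\sqrt2)=\sqrt2(1+\varepsilon_e)$. The colour $\varepsilon$ is therefore the energy operator of the Baxter-Wu model. Applying these rules to the three edges at a vertex, we get
\begin{equation}\label{eq:dict}
E_i\to3\sqrt2+2\sqrt2\,\varepsilon_i,\qquad V_{\{i\}}\to v(1-\varepsilon_i),\qquad D_i\to v(1-\varepsilon_i),\qquad v=\frac1{4\sqrt2}.
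\end{equation}
If the factors from $i$ and $j$ simply multiplied, the four terms of $w_{ij}$ would cancel. They fail to multiply only on the shared edge, where we have
\begin{equation}\label{eq:shared}
\begin{array}{lcc}
\text{operations}&\text{true factor}&\text{product of separate factors}\\
\text{two deletions}&(1/\sqrt2,\,1,\,0)&(1/2,\,1,\,0)\\
\text{deletion and insertion}&(0,\,0,\,2)&(1,\,0,\,0)\\
\text{two insertions}&(4,\,0,\,4)&(2,\,0,\,8).
\end{array}
\end{equation}
The entry $2$ in the second row does not contribute, since the loop would have to continue along another deleted edge. Each insertion carries the coefficient $-1/16=-v/(2\sqrt2)$. Collecting the differences, we find
\begin{equation}
\frac{w_{ij}}{v^2}\to(1-m_e)\left[(\sqrt2-1)(1-\varepsilon_i)(1-\varepsilon_j)-\frac{2-\varepsilon_i-\varepsilon_j}2+\frac14\right]-\frac{m_e+\varepsilon_e}4 .
\end{equation}
A visited vertex has exactly one empty edge, and a loop has as many vertices as edges. Hence $\sum_e(1-m_e)(\varepsilon_i+\varepsilon_j)=\sum_e\varepsilon_e$. Up to an additive constant,
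\begin{equation}\label{eq:sum}
\sum_{\langle ij\rangle\in{\rm AB}}w_{ij}\to\sum_e\left(b_0\varepsilon_e+b_1m_e+b_2Q_e\right),\qquad Q_e=(1-m_e)\,\varepsilon_i\varepsilon_j,
\end{equation}
with
\begin{equation}\label{eq:b}
32\,b_0=\frac54-\sqrt2,\qquad32\,b_1=\frac32-\sqrt2,\qquad32\,b_2=\sqrt2-1 .
\end{equation}

\section{Results}
\label{sec:results}

From here on we use the scaling theory summarized in equation~(\ref{eq:RG}), including the usual hypothesis that scaling fields depend smoothly on short-range interactions. The symmetries of equation~(\ref{eq:eff}) allow one relevant field, the thermal one, and one marginal field, $g$~\cite{cardy80,lee26}. As $\Phi$ is of order $z^2$, both follow through that order from first-order perturbation theory in the operator~(\ref{eq:sum}). The three types of pair contribute equally.

We begin with the thermal field. The critical loop model is symmetric under exchange of the colours. The energy is odd under this exchange, whereas $m_e$ and $Q_e$ are even, so the latter two do not couple to it. The remaining term is a pure change of coupling, because $\sum_e\varepsilon_e$ represents $\sum_ts_t/\sqrt2-N$. The transition therefore occurs at
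\begin{equation}
K+3\delta+\frac{3b_0}{\sqrt2}\,z^2=K_0+O(z^3).
\end{equation}
Inserting equations~(\ref{eq:delta}) and~(\ref{eq:b}) gives equation~(\ref{eq:Kc}).

On this line only the even terms remain. For an even local operator $\mathcal O$, let $\ell[\mathcal O]$ be the derivative of $x_\varepsilon$ at $\lambda=0$ when the loop weight is multiplied by $\exp(\lambda\sum_e\mathcal O_e)$. Equivalently, for distant vertices $p$ and $q$,
\begin{equation}\label{eq:ell}
\frac{\partial}{\partial\lambda}\ln\langle\varepsilon_p\varepsilon_q\rangle\Big|_{\lambda=0}=-2\,\ell[\mathcal O]\ln|p-q|+O(1).
\end{equation}
The functional $\ell$ is linear, and equation~(\ref{eq:RG}) gives
\begin{equation}\label{eq:gell}
-\tfrac34\,g=3z^2\left(b_1\ell[m]+b_2\ell[Q]\right)+O(z^3).
\end{equation}
We obtain $\ell[m]$ and $\ell[Q]$ from two solvable critical lines that end at the O(2) point.

The first is the critical line of the honeycomb O($n$) model, with weight $n$ per loop and $\tau$ per occupied edge~\cite{nienhuis82,nienhuis87}. There the probability that $p$ and $q$ lie on the same loop decays as $|p-q|^{-2x_2}$, where
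\begin{equation}\label{eq:On}
n=-2\cos4\psi,\qquad\tau=\frac1{2\cos\psi},\qquad x_2=1-\frac{\pi}{4\pi-8\psi},\qquad\frac\pi8<\psi\le\frac\pi4 .
\end{equation}
For $n=2$ this probability equals $\langle\varepsilon_p\varepsilon_q\rangle$, since different loops are coloured independently. At $\psi=\pi/4$ we have ${\rm d}n/{\rm d}\psi=0$ and ${\rm d}\ln\tau/{\rm d}\psi=1$. The tangent to the line is thus the perturbation $\sum_em_e$ at fixed $n=2$, and
\begin{equation}\label{eq:ellm}
\ell[m]=\frac{{\rm d}x_2}{{\rm d}\psi}\Big|_{\psi=\pi/4}=-\frac2\pi .
\end{equation}

The second is the critical line of the symmetric Ashkin-Teller model on the triangular lattice. Its two kinds of domain wall live on the honeycomb lattice, with weight $\tau$ for an edge carrying one wall and $y$ for an edge carrying both. The line is $y=1-2\tau^2$~\cite{temperley79,huang13}. On it the model maps to a six-vertex model with weights $2\tau$, $1-y$ and $1+y$~\cite{baxter82,ikhlef11}, whose anisotropy is $-\cos\mu=(3\tau^2-1)/(2\tau^3)$. Let $P_p$ be the product of the two disorder operators at $p$, which turns a wall of one colour into a wall of the other. It is dual to the polarization and has the same dimension $x_P$~\cite{kadanoff79,nienhuis87}. In terms of $\mu$,
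\begin{equation}\label{eq:AT}
\tau=\frac1{2\cos(\mu/3)},\qquad x_P=\frac{\pi}{8(\pi-\mu)},\qquad0\le\mu\le\frac{3\pi}4 .
\end{equation}
The values $\mu=0$, $\pi/2$ and $3\pi/4$ give the $4$-state Potts model, two decoupled Ising models and the O(2) point, with $x_P=1/8$, $1/4$ and $1/2$ respectively. At the last of these,
\begin{equation}\label{eq:ATder}
\frac{{\rm d}\ln\tau}{{\rm d}\mu}=\frac13,\qquad\frac{{\rm d}y}{{\rm d}\mu}=-\frac23,\qquad\frac{{\rm d}x_P}{{\rm d}\mu}=\frac2\pi .
\end{equation}

The operator $Q_e$ is not among the Ashkin-Teller couplings, but it can be traded for one of them. A configuration of first order in $y$ has a single doubly occupied edge $e=\langle ij\rangle$. At each end of $e$, the other two edges carry one wall of each colour. Erasing $e$ leaves disjoint loops whose colour changes at $i$ and at $j$. The derivative with respect to $y$ therefore inserts $\sum_e(1-m_e)P_iP_j$.

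Now fix the uncoloured loops and sum over the colours. A loop through $k$ insertions of $P$ has two admissible colourings if $k$ is even and none if $k$ is odd. A loop through $k$ insertions of $\varepsilon$ has the colour sum $1+(-1)^k$, which is the same number. At the O(2) point we may thus replace all $P$'s by $\varepsilon$'s in any correlation function of $P$'s at distinct vertices and $m$'s. In particular,
\begin{equation}
\langle P_pP_q\,(1-m_e)P_iP_j\rangle=\langle\varepsilon_p\varepsilon_q\,Q_e\rangle,
\end{equation}
and likewise for the disconnected parts. The finitely many terms in which $e$ touches $p$ or $q$ change only the amplitude of the two-point function. So the coefficient of $\ln|p-q|$ in $\partial_\mu\ln\langle P_pP_q\rangle$ is given by equation~(\ref{eq:ell}) with $\mathcal O=\frac13m-\frac23Q$. Equations~(\ref{eq:ellm}) and~(\ref{eq:ATder}) then yield
\begin{equation}\label{eq:ellQ}
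\frac13\,\ell[m]-\frac23\,\ell[Q]=\frac2\pi,\qquad\text{hence}\qquad\ell[Q]=-\frac4\pi .
\end{equation}

In both cases we have differentiated a power law at the end of a critical line. This requires that no correction to scaling with a vanishing exponent be present. Apart from the operator that moves along the line, two operators become marginal at the O(2) point. One is the thermal operator of the respective model, whose amplitude vanishes because the lines are critical. The other is a four-leg vortex operator, which is excluded by O($n$) symmetry on the first line and by conservation of the six-vertex arrows on the second.

Substituting equations~(\ref{eq:ellm}) and~(\ref{eq:ellQ}) into equation~(\ref{eq:gell}), we arrive at
\begin{equation}\label{eq:gfinal}
g=\frac8\pi\,(b_1+2b_2)\,z^2+O(z^3)=\frac{2\sqrt2-1}{8\pi}\,z^2+O(z^3),
\end{equation}
which is equation~(\ref{eq:g}). The marginal field is positive, so the transition is of first order for all sufficiently small $z>0$. Its correlation length, and the effective exponent seen when $g\ln L\ll1$, are
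\begin{equation}\label{eq:xi}
\ln\xi=\frac{8\pi}{2\sqrt2-1}\,\frac1{z^2}+O(z^{-1}),\qquad
\frac1{\nu_{\rm eff}}=\frac32+\frac{3(2\sqrt2-1)}{32\pi}\,z^2+O(z^3).
\end{equation}
The running coupling of reference~\cite{lee26} is $2g$. With $T_0=1/K_0$, the constant in the law $\ln\xi\simeq a\,(T_0-T_{\rm c})^{-2}$ proposed there is $a=9\pi(2\sqrt2+1)T_0^4/224\approx12.81$.

\begin{table}
\caption{\label{tab:compare}Truncated expansions compared with the transfer-matrix (TM) estimates of reference~\cite{mataragkas26}. The TM exponents are those extrapolated with even inverse powers of the strip width. The listed $z$, also used for $\nu_{\rm eff}$, is evaluated at the TM temperature.}
\begin{center}
\begin{tabular}{rllllll}
\br
$\Delta$&$z$&$T_{\rm c}$, order $z$&$T_{\rm c}$, eq.~(\ref{eq:Kc})&$T_{\rm c}$, TM&$\nu_{\rm eff}$, eq.~(\ref{eq:xi})&$\nu_{\rm eff}$, TM\\
\mr
$-10$&0.0119&2.257731&2.257753&2.257751&0.666663&0.666664(1)\\
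$-1$&0.582&1.8216&1.8532&1.850262&0.6585&0.65954(2)\\
$0$&1&1.5919&1.6732&1.660667&0.6433&0.6473(1)\\
\br
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab:compare} sets these formulas against published data, none of which entered the derivation. We note three points. (i) The numerical $K_{\rm c}$ exceeds the truncated series~(\ref{eq:Kc}) by $0.0047z^3$ at $\Delta=-1$ and by $0.0045z^3$ at $\Delta=0$, as expected for a cubic remainder. (ii) At the same fields, the measured value of $1/\nu_{\rm eff}-3/2$ lies $12\%$ and $18\%$ below our leading term, although $z$ is not small. The agreement at $\Delta=-10$ is less significant, because a second extrapolation in reference~\cite{mataragkas26} gives $0.66678(5)$ there. (iii) At $T=2.1$, equation~(\ref{eq:Kc}) gives $\Delta_{\rm c}=-3.427$, which differs from the estimate of reference~\cite{fytas22} by $0.3\%$, or three quoted errors. At this point $g\approx0.0028$, so that $\nu_{\rm eff}\approx0.666$ and $(\alpha/\nu)_{\rm eff}\approx1.004$, both within the simulated error bars. The leading term of $\ln\xi$ is about $360$. The exponents of reference~\cite{fytas22} are thus accurate effective exponents of a transition whose discontinuity lies far beyond any simulated size.

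Finally, the calculation extends to the spin-$3/2$ model, for which Potts universality has also been reported~\cite{dias17}. After rescaling, $K=27/(8T)$, and a spin equals $\pm1$ with weight $1$ or $\pm r$ with weight $z/2$, where $r=1/3$ and $z=2e^{2\Delta/T}$. The factor $V_S$ now multiplies the coupling of a triangle $t$ by $r^{|t\cap S|}$. Equation~(\ref{eq:eff}) follows as before, with $\cosh(2\delta h)$ replaced by $\cosh[(rK+2\delta)h]$ in equation~(\ref{eq:star}).

Write $c_r=\cosh2rK_0$ and $s_r=\sinh2rK_0$. A weakened edge carries the factor $(c_r/\sqrt2,1,s_r)$. Both $V_{\{i\}}$ and $D_i$ therefore become $v_0-v_1\varepsilon_i$, with $v_0=vc_r^3$ and $v_1=vc_r(1-s_r^2)$, and an insertion has the coefficient $-v_1/(2\sqrt2)$. In the first row of equation~(\ref{eq:shared}), the ratio of the true factor to the product becomes $(\rho_0,1,\rho_+)$, where $\rho_0=\sqrt2\,c_{r^2}/c_r^2$ and $\rho_+=s_{r^2}/s_r^2$. In the second row, the true factor is $(\sqrt2s_r,0,2c_r)$ and the product is $(c_r,0,2\sqrt2s_r)$. The two mixed terms then contribute $v_1^2$ to $b_1$, and the unchanged third row contributes $-v_1^2/2$. Altogether,
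\begin{equation}
b_1=\tfrac12v_1^2-(\rho_0-1)v_0^2+\tfrac12(\rho_+-1)(v_0-v_1)^2,\qquad b_2=(\rho_0-1)v_1^2,
\end{equation}
which reduces to equation~(\ref{eq:b}) as $r\to0$. For $r=1/3$ we have $32\,b_1\approx0.0600$ and $32\,b_2\approx0.2758$. The first equality in equation~(\ref{eq:gfinal}) gives $g\approx0.0487z^2>0$, so this transition is also of first order at sufficiently negative $\Delta$.

\section{Summary and outlook}
\label{sec:summary}

At weak dilution, the spin-$1$ Baxter-Wu model is exactly equivalent to a spin-$1/2$ model with a short-range perturbation of order $z^2$. Apart from a shift of the coupling, the leading perturbation consists of two loop operators, whose marginal amplitudes are fixed by the O($n$) and Ashkin-Teller critical lines. This gives the marginal field, the transition line and the essential singularity of $\xi$ with explicit constants. The positive sign excludes a continuous segment adjoining the pure model, confirming the scenario of references~\cite{kinzel81,lee26} in the regime where the flow is too slow to follow numerically.

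The results of section~\ref{sec:results} are exact in the sense customary for Coulomb-gas calculations. They rely on scaling theory and on the exponents in equations~(\ref{eq:On}) and~(\ref{eq:AT}), and they are not a mathematically rigorous proof of phase coexistence. We also have no explicit bound on the remainder in equation~(\ref{eq:g}), so the positivity of $g$ for $z$ of order one still rests on numerical evidence. The next order requires the amplitudes of three-site clusters, which we have not determined. Transfer-matrix gaps in the range $-6\le\Delta\le-2$ would provide a sharper test of equation~(\ref{eq:xi}).

\end{document}
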